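\documentclass[12pt]{article}
\usepackage{amssymb,latexsym}
\def\N{\mathbb N}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title{Zeros of divided differences of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bergweiler and Langley showed that $(f(z+1)-f(z))/f(z)$ has infinitely many
zeros when $f$ is a transcendental entire function of order less than
$\frac12+\delta_0$, for a very small constant $\delta_0>0$. A short proof is
given which works for every order less than $1$, as they conjectured. The same
proof extends their theorem on higher differences to this range, which is best
possible.
\\
{\bf MSC 2020:} 30D35, 30D20.
\end{abstract}

\section{Introduction}

For a transcendental entire function $f$, write $\Delta f(z)=f(z+1)-f(z)$ and
$\Delta^{n+1}f=\Delta(\Delta^n f)$. The subject of this paper is the existence
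of zeros of the divided difference
\begin{equation}
G(z)=\frac{\Delta^n f(z)}{f(z)},\qquad n\in\N .
\label{G}
\end{equation}
The model is a theorem of Clunie, Eremenko and Rossi \cite{CER}, by which
$f'/f$ has infinitely many zeros if $f$ has order less than $1$. The following
discrete counterpart combines Theorems 1.2 and 1.3 of Bergweiler and Langley
\cite{BL}. The notation is that of \cite{Hay}.

\begin{thm}[\cite{BL}]\label{old}
There is a constant $\delta_0\in(0,\frac12)$ such that the following hold for
every transcendental entire function $f$ of order $\rho$, with $G$ as in
$(\ref{G})$.\\
(a) If $n=1$ and $\rho<\frac12+\delta_0$ then $G$ has infinitely many zeros.\\
(b) If $\rho<\frac12$ then $G$ is either rational or has infinitely many zeros,
and it is not rational if in addition $\rho<\frac1n$.
\end{thm}

The proof of (a) in \cite{BL} yields a value of $\delta_0$ smaller than
$10^{-5}$. It depends on a theorem of Miles and Rossi \cite{MR} on logarithmic
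derivatives, the Carleman-Tsuji estimate for harmonic measure \cite{Tsuji}, and
Gundersen's estimates of Cartan type \cite{Gun}. Part (b) is proved separately,
from the Wiman-Valiron theory and the $\cos\pi\rho$ theorem. Langley \cite{Lan}
later carried the range $\rho<\frac12+\delta_0$ over to higher differences.

It was conjectured in \cite{BL} that (a) is true for all $\rho<1$. The next
theorem contains Theorem \ref{old} and confirms this conjecture.

\begin{thm}\label{main}
Let $n\in\N$, let $f$ be a transcendental entire function of order $\rho<1$,
and let $G$ be given by $(\ref{G})$.\\
(i) If $\rho<\frac1n$ then $G$ is transcendental.\\
(ii) If $G$ is transcendental then it has infinitely many zeros.\\
In particular $\Delta f/f$ has infinitely many zeros.
\end{thm}

Order $1$ cannot be admitted in (ii) for any $n$: if $f(z)=e^z+1$ then
$G(z)=(e-1)^ne^z/(e^z+1)$ is transcendental and has no zeros.

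Of the tools listed above only the Carleman-Tsuji estimate will be needed. The
idea is that if $G$ has finitely many zeros then $f$ is nearly constant (when
$n=1$) on a domain where $1/G$ is large. Thus $f$ and $1/G$ are large on
disjoint sets, and two functions of order less than $1$ have no room for this.
Such arguments with disjoint tracts go back, for derivatives, to
\cite{CER,ELR}, and the application of harmonic measure to $1/G$ is taken from
\cite{BL}. The obstacle for differences is that $\Delta^nf$ approximates
$f^{(n)}$ only outside an exceptional set, which might cut the domain into
pieces. It is overcome here by working at one scale $R$, and surrounding each
point of the domain by a circle, of radius comparable to $R$, which misses the
exceptional set and on which $G$ is still small. The maximum principle then
controls $f$ inside the circle, and a bounded number of the resulting discs
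cover the domain.

Three lemmas occupy \S\ref{prelim} and \S\ref{circles}, and the two parts of
Theorem \ref{main} are proved in \S\ref{pf1} and \S\ref{pf2}. No result of
\cite{BL} is used, and the theorems of that paper on functions with poles are
not considered here.

\section{Preliminaries}\label{prelim}

Write $S(z_0,t)$ for the circle $|z-z_0|=t$. The first lemma is the classical
Carleman-Tsuji estimate, in its usual form for subharmonic functions.

\begin{lem}[{\cite[pp.116--117]{Tsuji}}]\label{tsuji}
There is an absolute constant $C_0\geq1$ for which the following is true. Let
$0<4r_1\leq r_2$, and let $u\geq0$ be continuous and subharmonic on a
neighbourhood of $|z-z_0|\leq r_2$. Let $B(t,u)$ be the maximum of $u$ on
$S(z_0,t)$, and assume that $B(r_1,u)>0$. Let $\theta(t)$ be the angular measure
of the part of $S(z_0,t)$ where $u>0$, except that $\theta(t)=\infty$ if $u>0$
on the whole circle. Then
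$$
B(r_1,u)\leq C_0\,B(r_2,u)
\exp\left(-\pi\int_{2r_1}^{r_2/2}\frac{dt}{t\,\theta(t)}\right).
$$
\end{lem}

The second lemma passes from a circle to the disc which it bounds. Note that
$Y=|f|$ when $n=1$.

\begin{lem}\label{taylor}
Let $f\not\equiv0$ be entire, let $n\in\N$ and $R>0$, and set
\begin{equation}
Y(z)=\max_{0\leq j<n}R^j|f^{(j)}(z)| .
\label{Y}
\end{equation}
Let $D$ be a closed disc of positive diameter at most $R$, and assume that
$R^n|f^{(n)}|\leq\frac12|f|$ on $\partial D$. Then
$0<\max_DY\leq6\min_DY$.
\end{lem}
{\em Proof.} Let $\mu=\max_DY$, which is positive since $f\not\equiv0$. The
maximum principle gives $R^n|f^{(n)}|\leq\mu/2$ on $D$. Hence, for $z,w\in D$
and $0\leq j<n$, Taylor's formula shows that
$$
R^j|f^{(j)}(w)|\leq\sum_{k=j}^{n-1}\frac{R^k|f^{(k)}(z)|}{(k-j)!}
+R^n\max_D|f^{(n)}|\leq eY(z)+\frac\mu2 .
$$
Maximising over $j$ and $w$ gives $\mu\leq2eY(z)\leq6Y(z)$.
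\hfill$\Box$

\section{Differences and derivatives on circles}\label{circles}

The relation $\Delta^nf\sim f^{(n)}$ outside an exceptional set is due to
Bergweiler and Langley \cite[Lemma 4.2]{BL}; see also \cite{CF}. The following
version, for circles with arbitrary centre, can be read off from the Hadamard
product.

\begin{lem}\label{approx}
Let $n\in\N$, let $f$ be transcendental entire of order $\rho$, and let
$\rho<\sigma<1$. For large $R$ and $|z_0|\leq R$ there is a set
$E\subseteq[0,R]$, of measure $o(R)$ uniformly in $z_0$, such that if
$s\in(0,R]\setminus E$ then on $S(z_0,s)$ the function $f$ has no zeros and
\begin{equation}
|f^{(n)}|\leq R^{n(\sigma-1)}|f|,\qquad
\frac12|f^{(n)}|\leq|\Delta^nf|\leq2|f^{(n)}| .
\label{ap}
\end{equation}
\end{lem}
{\em Proof.} Let $a_k$ be the zeros of the product $ff'\cdots f^{(n)}$, repeated
according to multiplicity, and put $\Lambda(z)=\sum_k|z-a_k|^{-1}$. Fix
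$\tau\in(\rho,\sigma)$, so that $\sum_{a_k\neq0}|a_k|^{-\tau}<\infty$. For
$|z|\leq2R$ the terms with $|a_k|>4R$ contribute at most
$2\sum_{|a_k|>4R}|a_k|^{-1}=O(R^{\tau-1})$ to $\Lambda(z)$. For the remaining
$O(R^\tau)$ terms set $s_k=|a_k-z_0|$ and
$$
\phi(s)=\sum_{|a_k|\leq4R}\min\left\{1,\frac1{|s-s_k|}\right\},
\qquad\hbox{so that}\qquad
\int_0^R\phi(s)\,ds=O(R^\tau\log R).
$$
The set $E$ of $s\in[0,R]$ with $\phi(s)>\frac12R^{\sigma-1}$ therefore has
measure $O(R^{1+\tau-\sigma}\log R)=o(R)$. Let $s\in(0,R]\setminus E$ and
$z\in S(z_0,s)$. Since $\phi(s)<1$, each minimum equals $1/|s-s_k|$, which is
at least $1/|z-a_k|$. Hence $\Lambda(z)\leq R^{\sigma-1}$, and in particular
$z$ is not one of the $a_k$.

Each $f^{(j)}$ has order less than $1$, and so has the form
$cz^m\prod(1-z/a)$. It follows that $|f^{(j+1)}(z)/f^{(j)}(z)|\leq\Lambda(z)$
for $0\leq j<n$, which gives the first inequality in (\ref{ap}). It also follows
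that, for $0\leq t\leq n$,
$$
\left|\frac{f^{(n)}(z+t)}{f^{(n)}(z)}-1\right|
=\left|\prod\left(1+\frac t{z-a}\right)-1\right|
\leq e^{n\Lambda(z)}-1\leq\frac12 ,
$$
where the product is over all zeros $a$ of $f^{(n)}$. The rest of (\ref{ap}) is
now a consequence of the formula
$$
\Delta^nf(z)=\int_0^1\cdots\int_0^1f^{(n)}(z+t_1+\ldots+t_n)\,dt_1\cdots dt_n .
$$
\hfill$\Box$

\section{Proof of Theorem \ref{main}(i)}\label{pf1}

Suppose that $G$ is rational, and take $\sigma$ with $\rho<\sigma<\frac1n$.
Lemma \ref{approx}, with $z_0=0$ and $s=r\in[R/2,R]\setminus E$, supplies
arbitrarily large circles $S(0,r)$ on which (\ref{ap}) holds, and so on which
$G=O(r^{n(\sigma-1)})=o(r^{1-n})$. Being rational, $G$ must then be
$O(|z|^{-n})$ at infinity. A second use of (\ref{ap}) gives a constant $C$ such
that $|z^nf^{(n)}(z)|\leq C|f(z)|$ on these circles. If $f(z)=\sum c_kz^k$ then
Parseval's formula turns this into
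$$
\sum_{k=0}^\infty\left(k^2(k-1)^2\cdots(k-n+1)^2-C^2\right)|c_k|^2r^{2k}\leq0
$$
for arbitrarily large $r$. But this series has finitely many negative
coefficients and infinitely many positive ones, so its sum tends to $+\infty$
with $r$. This is a contradiction.
\hfill$\Box$

\section{Proof of Theorem \ref{main}(ii)}\label{pf2}

Suppose that $G$ is transcendental with finitely many zeros, and choose a
polynomial $P\not\equiv0$ such that $h=P/G$ is entire. Then $h$ is
transcendental, and has order at most $\rho$, because it is the quotient of the
entire functions $Pf$ and $\Delta^nf$ of order at most $\rho$. Set
$$
b(r)=\log M(r,h),\qquad d(r)=\log M(2r,f)-\log M(r,f).
$$
Since $h$ is transcendental, $b(r)/\log r\to\infty$. Since $f$ is transcendental
and $\log M(r,f)$ is convex in $\log r$, the function $d(r)$ is non-decreasing
and tends to infinity.

Fix $\sigma\in(\rho,1)$, and then fix $K>64$ so large that
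\begin{equation}
64^2C_0^2K^{2\sigma-2}\log_2K<\frac16 .
\label{K}
\end{equation}
As in the construction of P\'olya peaks, there are arbitrarily large $R$ with
\begin{equation}
b(KR)\,d(KR)\leq K^{2\sigma}\,b(R)\,d(R),
\label{peak}
\end{equation}
since otherwise iteration of the opposite inequality would contradict
$b(r)d(r)=o(r^{2\sigma})$. From now on $R$ is large and satisfies (\ref{peak}).
Because $d(KR)\geq d(R)$, it then also satisfies
\begin{equation}
b(KR)\leq K^2b(R).
\label{peak2}
\end{equation}
Take $z_1\in S(0,R)$ with $\log|h(z_1)|=b(R)$, and let $U$ be the component
containing $z_1$ of the set
$$
\left\{z:\ |z|<KR/2,\quad\log|h(z)|>2b(R)/3\right\}.
$$

\begin{lem}\label{key}
There is a constant $A\geq1$, independent of $R$, such that
$|f|\leq A\,M(2R,f)$ on $U$.
\end{lem}
{\em Proof.} Define $\delta$ by $C_0K^2\sqrt{8\delta}=\frac14$. Let $z_0\in U$,
let $E$ be the set given by Lemma \ref{approx} with $KR$ in place of $R$, and put
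$$
I=[2\delta R,R/4]\setminus E,\qquad u=\max\{\log|h|-b(R)/3,\,0\}.
$$
The first step is to find $s\in I$ such that $u>0$ on all of $S(z_0,s)$. If
there is no such $s$ then $\theta(t)\leq2\pi$ on $I$, in the notation of Lemma
\ref{tsuji}. Apply that lemma with centre $z_0$ and with $r_1=\delta R$,
$r_2=R/2$. Since $E$ has measure $o(R)$, this gives
$$
\frac{b(R)}3\leq u(z_0)
\leq C_0\,b(KR)\exp\left(-\frac12\int_I\frac{dt}t\right)
\leq(1+o(1))\,C_0K^2\sqrt{8\delta}\;b(R),
$$
using (\ref{peak2}). For large $R$, independently of $z_0$, this contradicts the
choice of $\delta$. Hence $s$ exists.

On $S(z_0,s)$ both (\ref{ap}) and $|h|>e^{b(R)/3}$ hold, and therefore
$$
R^n|f^{(n)}|\leq2R^n|\Delta^nf|=\frac{2R^n|Pf|}{|h|}
\leq2R^nM(KR,P)\,e^{-b(R)/3}|f|\leq\frac12|f| ,
$$
because $b(R)/\log R\to\infty$. Let $Y$ be given by (\ref{Y}). Since
$2\delta R\leq s\leq R/4$, Lemma \ref{taylor} shows that $Y$ is positive on
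$|z-z_0|\leq2\delta R$, and that $\log Y$ varies there by at most $\log6$.

Now cover the disc $|z|<KR/2$ by $N$ squares of diameter $2\delta R$, where $N$
depends only on $K$ and $\delta$. Since $z_0\in U$ was arbitrary, $\log Y$
varies by at most $\log6$ on each square which meets $U$. Thus the image of $U$
under $\log Y$ is covered by $N$ intervals of length $\log6$. This image is
itself an interval, because $U$ is connected. Hence, on $U$,
$$
|f|\leq Y\leq6^NY(z_1)\leq6^N(n-1)!\,M(2R,f),
$$
the last step being Cauchy's estimate on $S(z_1,R)$.
\hfill$\Box$
\vspace{.1in}

It remains to apply the argument of the Denjoy-Carleman-Ahlfors theorem. In the
disc $|z|<KR/2$ define
$$
u_1=\left\{\begin{array}{ll}\log|h|-2b(R)/3&\hbox{on $U$,}\\
0&\hbox{off $U$,}\end{array}\right.
\qquad\qquad
u_2=\log^+\frac{|f|}{A\,M(2R,f)} .
$$
These functions are continuous, non-negative and subharmonic, and by Lemma
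\ref{key} they are never positive at the same point. With all circles now
centred at the origin, the maximum principle and the fact that $d$ is
non-decreasing and unbounded give
\begin{equation}
B(4R,u_1)\geq u_1(z_1)=\frac{b(R)}3,\qquad
B(4R,u_2)\geq d(2R)-\log A\geq\frac{d(R)}2 .
\label{low}
\end{equation}
In the other direction, using the convexity of $\log M(r,f)$ in $\log r$,
\begin{equation}
B(KR/4,u_1)\leq b(KR),\qquad
B(KR/4,u_2)\leq\log\frac{M(KR/4,f)}{M(2R,f)}\leq d(KR)\log_2K .
\label{up}
\end{equation}
Let $\theta_j(t)$ correspond to $u_j$ as in Lemma \ref{tsuji}. For
$4R\leq t\leq KR/4$ each $u_j$ is positive somewhere on $S(0,t)$, by
(\ref{low}), and so neither is positive on the whole circle. Consequently
$\theta_1(t)+\theta_2(t)\leq2\pi$ and
$$
\frac\pi{\theta_1(t)}+\frac\pi{\theta_2(t)}
\geq\frac{4\pi}{\theta_1(t)+\theta_2(t)}\geq2 .
$$
Apply Lemma \ref{tsuji} to $u_1$ and to $u_2$, with $r_1=4R$ and $r_2=KR/4$, and
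multiply the two inequalities. By (\ref{low}), (\ref{up}) and (\ref{peak}),
\begin{eqnarray*}
\frac{b(R)\,d(R)}6
&\leq&C_0^2\,b(KR)\,d(KR)\,(\log_2K)
\exp\left(-2\int_{8R}^{KR/8}\frac{dt}t\right)\\
&\leq&64^2C_0^2K^{2\sigma-2}(\log_2K)\;b(R)\,d(R).
\end{eqnarray*}
This contradicts (\ref{K}) and proves (ii). The final assertion of Theorem
\ref{main} is the case $n=1$ of (i) and (ii) together.
\hfill$\Box$

\end{document}
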